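\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{{\bf 1}}

\begin{document}
\title{The waiting time for $m$ mutations:\\ arbitrary rates and arbitrary $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a neutral Moran population of size $N$, let an individual with $j-1$ mutations
acquire another at rate $u_j$, and let $\tau_m$ be the first time that some individual
has $m$ mutations. We prove two approximations that hold for all $N$, all $m$, and all
rates. The probability $P(\tau_m \le t)$ is within a factor $e^{t/N}$ of its value for
$N$ independent branching processes, and $\tau_m$ is within Wasserstein distance $32N$
of a sum of independent exponential variables. Together with a limit theorem on the
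time scale $N$, these give the asymptotic distribution of $\tau_m$ however $m$ and the
rates depend on $N$. For equal rates we find all the limit laws as $m \to \infty$. They
include the Gumbel law, the normal law, and the edge of a Fleming--Viot process.
\end{abstract}

\section{Introduction}

Multi-stage models describe cancer as the outcome of several mutations accumulating in
one line of cells. In the model of Armitage and Doll \cite{AD}, the cells evolve
separately. In a renewing tissue, cells are also lost and replaced, so a mutation may
vanish, may take over the tissue, or may be followed by further mutations while its
carriers are still rare. The last route, known as stochastic tunneling, was analyzed in
\cite{KSN, IMN}. The same question arises in evolutionary biology as the time needed to
cross a fitness plateau, for which Weissman, Desai, Fisher, and Feldman \cite{WDFF} gave
a heuristic treatment with any number of steps.

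We work with the following model. There are $N \ge 2$ individuals, each with a type in
$\{0, \dots, m\}$, and at time zero all have type $0$. At rate one, each individual is
replaced by a copy of an individual chosen uniformly from all $N$. An individual of type
$j-1$ becomes type $j$ at rate $u_j > 0$. Let $\tau_m$ be the time at which type $m$
first appears.

To our knowledge, the most general rigorous results on $\tau_m$ are in two papers, both
of which keep $m$ fixed. Schweinsberg \cite{S} assumed that all the $u_j$ are equal, and
found the limit law in each of $4m-3$ regimes. Durrett, Schmidt, and Schweinsberg
\cite{DSS} allowed unequal rates. For general $m$ they assumed that $Nu_1 \to 0$, that
the ratios $u_{j+1}/u_j$ are bounded below, that $N^a u_m \to 0$ for some $a>0$, and
that tunneling is not negligible compared with fixation. For $m=2$ they also treated
bounded $Nu_1$. Later work has extended the problem in other directions, notably to
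selection \cite{DMay} and to spatial structure \cite{DM, FLS}.

In this paper we remove all assumptions on the rates and on $m$. Theorems \ref{short}
and \ref{long} are inequalities with absolute constants, whose errors have the optimal
order. They determine the law of $\tau_m$ when $\tau_m \ll N$ and when $\tau_m \gg N$
respectively. Theorem \ref{middle} finds the limit law when $\tau_m$ has order $N$. For
equal rates, Theorem \ref{equal} extends the classification in \cite{S} to
$m \to \infty$, where four new kinds of limit appear.

The proofs do not use the limit theorems of \cite{DSS, S}. Theorem \ref{short} comes
from evaluating the product martingale of a branching process (see McKean \cite{McK})
along the Moran model. The other results also use a dual process, which is a labeled
version of Kingman's coalescent \cite{K} with immigration. The unlabeled coalescent with
immigration is studied in \cite{FLSc}, and a related hierarchical dual was used for a
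variant of Muller's ratchet in \cite{GSW}. Section 2 contains the statements, and
sections 3 through 7 contain the proofs.

\section{Main results}

In all limits $N \to \infty$, and $m, u_1, \dots, u_m$ may depend on $N$. We write
$Z_1, Z_2, \dots$ for independent exponential variables with mean one, and
$S_k = Z_1 + \dots + Z_k$.

Consider the branching process in which individuals mutate as above, but split at rate
one and die at rate one independently of each other. Let $g_j(t)$ be the probability
that type $m$ appears by time $t$ when this process starts from one individual of type
$j$. Then $g_j(t)$ is increasing in $j$ and in $t$. As in \cite{DSS}, the backward
equation gives $g_m \equiv 1$ and
\begin{equation}\label{ode}
g_{j-1}' = u_j (g_j - g_{j-1}) - g_{j-1}^2, \qquad g_{j-1}(0) = 0.
\end{equation}
The limits $p_j = g_j(\infty)$ are the positive numbers determined by $p_m = 1$ and
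\begin{equation}\label{prec}
p_{j-1}^2 = u_j (p_j - p_{j-1}).
\end{equation}
Put $\pi_j = N p_j$ and $\theta_j = N u_j$. Then
$\theta_j = \pi_{j-1}^2/(\pi_j - \pi_{j-1})$, so choosing the rates is the same as
choosing a sequence $0 < \pi_0 < \dots < \pi_m = N$. The single number $\pi_0$ decides
the regime. We will see that $\tau_m \ll N$ if $\pi_0 \to \infty$, that $\tau_m \gg N$
if $\pi_0 \to 0$, and that $\tau_m$ has order $N$ if $\pi_0$ has a positive finite limit.

\subsection{The branching approximation when $\pi_0 \to \infty$}

\begin{Theo}\label{short}
Let $B(t) = 1 - (1 - g_0(t))^N$. For all $N$, $m$, $u_1, \dots, u_m$, and $t \ge 0$,
$$B(t) \le P(\tau_m \le t) \le e^{t/N} B(t).$$
Moreover, $\sup_t |P(\tau_m \le t) - B(t)| \le 2/\pi_0$.
\end{Theo}

The first assertion bounds the relative error. It therefore remains informative far in
the left tail, which is the part of the distribution that incidence data reveal. The
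order $t/N$ cannot be improved. Indeed, take $m=1$, $1 \le t \ll N$, and $u_1 = 1/(Nt)$.
Then $P(\tau_1 > t) = e^{-1}$, while (\ref{ode}) gives
$-N \log(1 - g_0(t)) = 1 - (1+o(1))t/(3N)$.

When $m$ is fixed, the possible limits can be listed. Let $r_j = u_j + p_{j-1}$ and
$$c(T) = \pi_0 \prod_{j=1}^m \min\{1, r_j T\}.$$
If $\pi_0 > 1$, then $c(T) = 1$ has a unique solution, which is the time scale.

\begin{Cor}\label{odecor}
Suppose $\pi_0 \to \infty$ and $c(T) \to z \in (0, \infty)$. Suppose that for some fixed
$K$, either $m = K$ or $T p_K \to \infty$. Assume that $T u_j \to \omega_j$ and
$T p_{j-1} \to \kappa_j$ in $[0, \infty]$ for $1 \le j \le K$, and let
$\rho_j = \omega_j + \kappa_j$. Set $y_K \equiv 1$. If $\rho_j = \infty$, set
$y_{j-1} = y_j$. Otherwise, let $y_{j-1}(0) = 0$ and
$$y_{j-1}' = \max\{1, \rho_j\}\, y_j - \omega_j y_{j-1}
 - \Big( \kappa_j \prod_{i=j}^K \min\{1, \rho_i\} \Big) y_{j-1}^2 .$$
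Then $P(\tau_m > Tt) \to \exp(-z y_0(t))$ for all $t > 0$.
\end{Cor}

For fixed $m$, the convergence assumptions always hold along a subsequence. In Theorem 4
of \cite{S}, all the $\omega_j$ vanish, and $y_0$ is a repeated integral of $1$ or of
$\tanh$.

\subsection{Sums of exponentials when $\pi_0 \to 0$}

Let $q_j$ be the probability that, in the Moran model, a given individual of type $j$
ever has a descendant of type $m$, and let $\lambda_j = N q_j$. Thus $\lambda_m = N$.
In a population of type $j-1$, mutations that will lead to type $m$ occur at rate
$u_j \lambda_j$. This suggests the following result.

\begin{Theo}\label{long}
Let $\Sigma = \sum_{j=1}^m Z_j/(u_j \lambda_j)$. For all $N$, $m$, and
$u_1, \dots, u_m$,
$$\int_0^\infty |P(\tau_m \le t) - P(\Sigma \le t)| \: dt \le 32 N.$$
\end{Theo}

Equivalently, there is a coupling with $E|\tau_m - \Sigma| \le 32N$. If $\pi_0 \to 0$,
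then $\tau_m/N \to_p \infty$ by Theorem \ref{short}, so $\tau_m/\Sigma \to_p 1$ under
this coupling. The bound cannot be replaced by $o(N)$. When $m=N$ and $u_j \equiv 1$,
part 5 of Theorem \ref{equal} gives $\tau_m/N \to_p 1$, whereas Proposition \ref{lam}
and (\ref{vrec}) below give $E[\Sigma] \le (N+1)/2$.

The next result removes conditions (ii) and (iii) from Theorem 2 of \cite{DSS} and
allows $m$ to grow. It places no condition on $\pi_0$.

\begin{Prop}\label{expo}
If $\theta_1 \to 0$ and $\pi_1 \to \infty$, then $u_1 \pi_1 \tau_m \to_d Z_1$.
\end{Prop}

\subsection{The borderline case}

When $\pi_0$ has order one, neither approximation is accurate. The limit is then
governed by the set $A_N = \{1/\pi_0, \dots, 1/\pi_m\}$.

Let $A \subset (0, \infty)$ be compact. A particle moves to the right through $A$ at
unit speed, except that at the left end of a gap $(a,b)$ of $A$, it waits for an
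exponential time with mean $(b-a)b/a$ and then jumps to $b$. To be precise, let
$w = (b/a) Z_{a,b}$ on each gap $(a,b)$, where the $Z_{a,b}$ are independent exponential
variables with mean one, and let $w = 1$ elsewhere. A particle started at $x$ reaches
$y \in A$ at time $\int_x^y w$, and its position is the last point of $A$ that it has
reached. Now let particles arrive at $\min A$ at rate $(\min A)^{-2}$ and move
independently. Let each pair merge at rate $2$, with the particle on the right
surviving. Starting with no particles, let $\sigma(A)$ be the first time that a particle
is at $\max A$.

\begin{Theo}\label{middle}
Suppose $A_N$ converges in the Hausdorff metric to a compact set $A \ne \{0\}$. Then as
$\delta \downarrow 0$, $\sigma(A \cap [\delta, \infty))$ converges in distribution to a
random variable $\sigma(A)$ with values in $(0, \infty)$, and
$$\tau_m/N \to_d \sigma(A).$$
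\end{Theo}

Every compact set $A \subset [0,\infty)$ with $0 \in A$ and $A \neq \{0\}$ can occur. If
$m$ is fixed, then $A$ is finite, and $\sigma(A) = \sigma(A \setminus \{0\})$ is a
hitting time for a countable-state Markov chain. Every sequence of models has a
subsequence along which $\pi_0 \to \infty$, or $\pi_0 \to 0$, or Theorem \ref{middle}
applies. In this sense, Theorems \ref{short}, \ref{long}, and \ref{middle} cover all
cases. The same sets $A$ determine the constants $\lambda_j$.

\begin{Prop}\label{lam}
\begin{enumerate}
\item We always have $\max\{1, \pi_j\} \le \lambda_j \le 1 + \pi_j$.
\item Suppose $j$ may depend on $N$, and $\{1/\pi_j, \dots, 1/\pi_m\}$ converges to a
compact set $A \ne \{0\}$. Then $\lambda_j \to \lambda(A)$, where $\lambda(A)$ is the
number such that $(\max A)\, x^{-2} \sigma(A \cup \{x\}) \to_d Z_1/\lambda(A)$ as
$x \to \infty$. If $A = \{0, 1/y\}$, then $\lambda(A)$ equals
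$$\Lambda(y) = \sum_{k=1}^\infty \frac{y^{2k}}{((k-1)!)^2} \bigg/
\sum_{k=1}^\infty \frac{y^{2k}}{k!(k-1)!}.$$
\end{enumerate}
\end{Prop}

The function $\Lambda$ was found in \cite{DSS} by solving a differential equation. Here
it appears as the stationary mean of a birth and death chain. We set $\Lambda(0) = 1$.

\subsection{The case $m = 2$}

As an illustration, let $m = 2$ and $u_2 \to 0$, so that $\pi_1 \sim N \sqrt{u_2}$.
Suppose $\theta_1 \to \vartheta \in [0,\infty]$ and $\pi_1 \to y \in [0, \infty]$.
\begin{itemize}
\item If $y = 0$, or if $y < \infty$ and $\vartheta = 0$, then $\tau_2$ can be coupled
with $Z_1/(u_1 \Lambda(y)) + Z_2/(N u_2)$ so that their ratio tends to one in
probability.
\item If $0 < y < \infty$ and $\vartheta > 0$, then
$\tau_2/N \to_d \sigma(\{1/y, 1/x\})$, where $x = \lim \pi_0$.
\item If $y = \infty$ and $\vartheta = 0$, then $N u_1 \sqrt{u_2}\, \tau_2 \to_d Z_1$.
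\item If $y = \infty$ and $0 < \vartheta < \infty$, then
$P(\sqrt{u_2}\, \tau_2 > t) \to (\cosh t)^{-\vartheta}$.
\item If $y = \vartheta = \infty$, let $z = \lim N u_2/u_1$. When $z = 0$, we have
$N u_2 \tau_2 \to_d Z_1$. When $0 < z < \infty$, we have
$P(u_1 \tau_2 > t) \to \exp(-z(t - 1 + e^{-t}))$. When $z = \infty$, we have
$P(\sqrt{N u_1 u_2}\, \tau_2 > t) \to e^{-t^2/2}$.
\end{itemize}

\subsection{Equal rates when $m \to \infty$}

Suppose now that $u_j = \mu$ for all $j$. Let
$$\theta = N \mu, \qquad \ell = \log_2 \log \max\{e, 1/\mu\}, \qquad D = m - \ell.$$
Heuristically, when $\theta$ is not small, tunneling supplies about $\ell$ mutations
within a time of order $1/\mu$, so $D$ is the effective number of stages.

We need one more random variable. Run Kingman's coalescent from infinitely many leaves
for time $c$, with each pair merging at rate $2$. Give each branch an independent
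centered normal weight whose variance is the length of the branch. Let $W_c$ be the
supremum, over the leaves, of the total weight on the ancestral line of the leaf. This
is the right edge of the support at time $c$ of a Brownian Fleming--Viot process started
from a point mass (see \cite{DH, DK}).

\begin{Theo}\label{equal}
Suppose $u_j = \mu$ for all $j$, and $m \to \infty$.
\begin{enumerate}
\item Suppose $\theta \to 0$. Let $x_j = N \mu^{1 - 2^{j-m}}$, and let $k$ be the
smallest $j \ge 1$ with $x_j \ge \theta^{1/3}$. There is a coupling with
$E|\mu \tau_m - S_{k-1} - Z_k/\Lambda(x_k)| \to 0$. If $x_1 \to \infty$, then
$\mu x_1 \tau_m \to_d Z_1$.

\item Suppose $\liminf \theta > 0$, $D \to -\infty$, and $2^D \log \theta$ is bounded.
Let $z_k = N \mu^{1 + (k-1)2^{k-m}}$. If $z_k \to z \in (0, \infty)$ for some fixed
$k \ge 1$, then
$$P(\mu^{1 - 2^{k-m}} \tau_m > t) \to
\exp \bigg( - \frac{z}{(k-1)!} \int_0^t (t-s)^{k-1} \tanh s \: ds \bigg).$$
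If $z_{k-1} \to \infty$ and $z_k \to 0$ for some fixed $k \ge 2$, then
$$P\big((N \mu^{k+1-2^{k-m}})^{1/k} \tau_m > t\big) \to \exp(-t^k/k!).$$

\item Suppose $\theta \to \vartheta \in (0, \infty)$ and $D \to d \in \mathbb{R}$. There
is a unique sequence $(w_j)_{j \ge 0}$ with $w_{j+1} = w_j + w_j^2$ and
$0 \le \exp(2^{j-d}) - w_j \le 1$, and
$$\tau_m/N \to_d \sigma\big(\{0\} \cup \{1/(\vartheta w_j): j \ge 0\}\big).$$

\item Suppose $\theta \to \infty$, $\limsup D/\theta \le 0$, and
$2^D \log \theta \to \infty$. Define $T$ by $N g_0(T) = 1$. Then for all
$x \in \mathbb{R}$,
$$P\big(N g_0'(T)(\tau_m - T) > x\big) \to \exp(-e^x).$$

\item If $\theta \to \infty$ and $D/\theta \to c \in (0, \infty)$, then
$(\mu \tau_m - D)/\sqrt{\theta} \to_d -W_c$.

\item If $\liminf \theta > 0$ and $D/\theta \to \infty$, then
$(\mu \tau_m - D)/\sqrt{D}$ converges in distribution to a standard normal variable.
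\end{enumerate}
\end{Theo}

Every sequence with equal rates and $m \to \infty$ has a subsequence to which one of
these conclusions applies. For part 2, note that $z_1 = \theta$, while
$z_k = \theta \exp(-(k-1)2^{k-D}) \to 0$ for large fixed $k$. Parts 1 and 2 show how far
the formulas of \cite{S} remain valid, and parts 3 through 6 have no counterpart for
fixed $m$.

For unequal rates and unbounded $m$, one question is left open. If
$\pi_0 \nrightarrow \infty$ and $\tau_m$ concentrates around its mean, then our theorems
give the first-order behavior, but they identify the fluctuations only when these are
much larger than $N$.

\section{Proof of Theorem \ref{short} and Corollary \ref{odecor}}

\begin{Lemma}\label{gbound}
For $0 \le j \le m$ and $t > 0$, we have
$p_j - 1/t \le g_j(t) \le \min\{p_j, 2p_j^2(1+t)\}$.
\end{Lemma}

\begin{proof}
Fix $t$, and let $I_j = \int_0^t (p_j - g_j(s)) \: ds$. Subtracting (\ref{prec}) from
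(\ref{ode}) and integrating gives
$$p_{j-1} \ge g_{j-1}(t) = u_j(I_{j-1} - I_j) + \int_0^t (p_{j-1}^2 - g_{j-1}^2) \: ds
\ge (u_j + p_{j-1}) I_{j-1} - u_j I_j.$$
Since $I_m = 0$, induction gives $I_j \le 1$. As $g_j$ is increasing,
$t(p_j - g_j(t)) \le 1$.

The upper bound holds for $j = m$. Assume that it holds for $j$. The function
$p \mapsto \min\{p, 2p^2(1+t)\}$ has Lipschitz constant $2$. Hence whenever
$g_{j-1}(t) \ge 2p_{j-1}^2(1+t)$, we have
$g_{j-1}'(t) \le 2u_j(p_j - p_{j-1}) = 2p_{j-1}^2$. The bound for $j-1$ follows.
\end{proof}

For later use, we add an inert type $\partial$ that never mutates, and we set
$g_\partial = 0$.

\begin{Lemma}\label{mart}
Start the Moran model with types $\eta(1), \dots, \eta(N)$ in
$\{\partial, 0, \dots, m-1\}$, and let $B = 1 - \prod_x (1 - g_{\eta(x)}(t))$. Then
$B \le P(\tau_m \le t) \le \min\{e^{t/N} B, B + t/N\}$.
\end{Lemma}

\begin{proof}
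Let $\eta_s(x)$ be the type of individual $x$ at time $s \le t$. Write
$y_x = g_{\eta_s(x)}(t-s)$ and $\bar y = N^{-1} \sum_x y_x$, and let
$$M_s = \one_{\{\tau_m > s\}} \prod_{x=1}^N (1 - y_x).$$
We compute the drift of $M$ before time $\tau_m$. By (\ref{ode}), the time derivative
and the mutations together contribute $-M_s \sum_x y_x^2/(1 - y_x)$. Replacing $x$ by a
copy of $z$, which happens at rate $1/N$, changes $M_s$ by $M_s(y_x - y_z)/(1 - y_x)$.
The drift is therefore
$$M_s \sum_x \frac{y_x - y_x^2 - \bar y}{1 - y_x}
= - M_s \bar y \sum_x \frac{y_x}{1 - y_x} = - \frac{E[X] P(X = 1)}{N},$$
where $X$ is an auxiliary sum of independent Bernoulli variables with parameters $y_x$.
The law of $X$ is log-concave, so $P(X \ge k+1) \le r P(X \ge k)$ for $k \ge 1$, where
$r = P(X \ge 2)/P(X \ge 1)$. Summing gives $E[X] \le P(X \ge 1)/(1-r)$, and therefore
$$E[X] P(X = 1) \le P(X \ge 1)^2 \le 1 - M_s.$$
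Thus $f(s) = 1 - E[M_s]$ satisfies $0 \le f' \le f/N \le 1/N$. Finally, $f(0) = B$ and
$f(t) = P(\tau_m \le t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
The first assertion is contained in Lemma \ref{mart}. For $t \le 2/p_0$, that lemma also
bounds the error by $t/N \le 2/\pi_0$. For $t \ge 2/p_0$, Lemma \ref{gbound} gives
$g_0(t) \ge p_0/2$, so the error is at most $1 - B(t) \le e^{-\pi_0/2} \le 2/\pi_0$.
\end{proof}

Because $g_j \ge g_0$, the same two lemmas and the Markov property give, for positive
integers $k$ and all $t > 0$,
\begin{equation}\label{tight}
P(\tau_m > 2kN/\pi_0) \le e^{-k \pi_0/2}, \qquad
P(\tau_m \le Nt) \le 2 e^t \pi_0^2 (t + 1/N).
\end{equation}

\begin{proof}[Proof of Corollary \ref{odecor}]
Let $c_j = p_j \prod_{i > j} \min\{1, r_i T\}$ and $Y_j(t) = g_j(Tt)/c_j$. Equation
(\ref{prec}) says that $r_j p_{j-1} = u_j p_j$, so (\ref{ode}) becomes
\begin{equation}\label{Yode}
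Y_{j-1}' = \max\{1, r_j T\} Y_j - T u_j Y_{j-1} - T c_{j-1} Y_{j-1}^2.
\end{equation}
We show by downward induction that $Y_j(t) \to y_j(t)$ for $t > 0$. Since the functions
are increasing, this convergence is bounded on bounded intervals.

If $Tp_i \to \infty$, then $c_i = p_i$ for large $N$, and $Y_i(t) \to 1$ by Lemma
\ref{gbound}. Together with $Y_m \equiv 1$, this starts the induction and handles the
steps with $\kappa_j = \infty$. If $\kappa_j < \infty = \omega_j$, then
$Y_{j-1} \le (1+o(1)) Y_j$, and (\ref{Yode}) expresses $Y_{j-1}$ as the convolution of
$Y_j + o(1)$ with the exponential density of rate $Tu_j \to \infty$. Hence
$Y_{j-1}(t) \to y_j(t)$. If $\rho_j < \infty$, then the coefficients in (\ref{Yode})
converge to those in the statement, and Gronwall's Inequality applies. Finally,
$N g_0(Tt) = c(T) Y_0(t) \to z y_0(t)$, and we apply Theorem \ref{short}.
\end{proof}

\section{A dual process}\label{dualsec}

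In sections 4, 5, and 6, time is measured in units of $N$. We write $\tau = \tau_m/N$.

Place the individuals at sites $1, \dots, N$. For each ordered pair $x \ne y$, draw
arrows $x \to y$ at rate one. At such an arrow, the individual at $y$ is replaced by a
copy of the one at $x$. At each site, place $j$-marks at rate $\theta_j$. A $j$-mark
turns type $j-1$ into type $j$ and does not affect other types. Let
$T_j(x) \in [0, \infty]$ be the first time that the family of the individual initially
at $x$ contains type $m$, if that individual is given type $j$. Let
$V_j(t) = \#\{x: T_j(x) \le t\}$, and let $V_j(\infty)$ be its limit, so that
$\lambda_j = E[V_j(\infty)]$.

We define the $(n; \theta_1, \dots, \theta_K)$-chain as follows. Particles carry labels
in $\{0, \dots, K-1\}$, and $n_j$ denotes the number of particles with label at most
$j$. A label $j \ge 1$ becomes $j-1$ at rate $\theta_j$. Each pair of particles merges
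at rate $2$, keeping the smaller label. New particles with label $K-1$ arrive at rate
$\theta_K(n - n_{K-1})$. Unless stated otherwise, $(n_j(t))_{j<m}$ is the
$(N; \theta_1, \dots, \theta_m)$-chain started with no particles, and $n_m \equiv N$.

\begin{Lemma}\label{dual}
For each $t$, the vectors $(V_j(t))_j$ and $(n_j(t))_j$ have the same law. In
particular, $\tau$ has the same law as $\inf\{t: n_0(t) \ge 1\}$.
\end{Lemma}

\begin{proof}
For $0 \le s \le t$, let $D_j(s)$ be the set of sites at which a type $j$ individual at
time $t-s$ would have a type $m$ descendant by time $t$. These sets increase with $j$,
and $D_m(s)$ contains all sites. Put a particle with label $j < m$ at each site of
$D_j(s) \setminus D_{j-1}(s)$, where $D_{-1} = \emptyset$, and let $s$ increase. At a
$j$-mark at $x$, the site $x$ joins $D_{j-1}$ if it is in $D_j$. At an arrow $x \to y$,
a particle at $y$ moves to $x$. If $x$ is occupied, the two merge and the smaller label
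is kept. These are the transitions of the chain, and $|D_j(t)| = V_j(t)$. The last
assertion holds because $n_0$ cannot return to zero.
\end{proof}

Let $a_j(t) = E[n_j(t)]$ and $b_j(t) = E[n_j(t)(n_j(t)-1)]$. The transition rates give
\begin{equation}\label{mean}
a_{j-1}' = \theta_j (a_j - a_{j-1}) - b_{j-1}.
\end{equation}

Say that a process $\tilde n = (\tilde n_0, \dots, \tilde n_{K-1})$ is \emph{driven by}
an adapted process $U \ge \tilde n_{K-1}$ if it has the transitions described above,
except that particles arrive at rate $\theta_K(U - \tilde n_{K-1})$. For example,
$(n_0, \dots, n_{K-1})$ is driven by $n_K$.

\begin{Lemma}\label{compare}
Let $f$ be coordinatewise increasing. Let $\psi(s, \cdot)$ be the expected value of $f$
at time $s$ for the $(n; \theta_1, \dots, \theta_K)$-chain, as a function of the initial
state. Suppose $\tilde n$ is driven by $U$. As long as $U \le n$, the process
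$\psi(t-s, \tilde n(s))$ is a supermartingale, even if $\tilde n$ makes additional
downward jumps. As long as $U \ge n$, the process $\psi(t-s, \tilde n(s) \wedge n)$ is a
submartingale, where the minimum is taken in each coordinate.
\end{Lemma}

\begin{proof}
The dynamics of the sets $D_j$ preserve inclusion, so $\psi(s, \cdot)$ is increasing.
The first assertion follows by comparing generators. For the second, note that
$\tilde n \wedge n$ records the $\tilde n_{K-1} \wedge n$ smallest labels. Mergers and
label changes among these particles occur at the same rates as in the chain, and lead to
states that are at least as large. The arrival rate is at least that of the chain, and
no other transition decreases $\tilde n \wedge n$.
\end{proof}

Let $\zeta$ be the first time that one family occupies all sites, and let $x^*$ be the
founder of this family. By time reversal, $\zeta$ is a sum of independent exponential
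variables with rates $k(k-1)$ for $2 \le k \le N$. Therefore
\begin{equation}\label{zeta}
E[\zeta] \le 1, \qquad E[\zeta^2] \le 2.
\end{equation}
Almost surely $T_j(x^*) < \infty$. Let $\nu_j = V_j(\infty) - 1$ be the number of other
sites with $T_j(x) < \infty$, and let $\alpha_j = E[\nu_j] = \lambda_j - 1 > 0$. Let
$H_j(t) = P(V_j(t) \ge 1)$, and write $(v)_k = v(v-1) \cdots (v-k+1)$. The next lemma
says that the success of one family does not help the others.

\begin{Lemma}\label{negdep}
For all $k \ge 1$ and $t \ge 0$, we have $E[(\nu_j)_k] \le \alpha_j^k$ and
$E[\nu_j \one_{\{T_j(x^*) \le t\}}] \le \alpha_j H_j(t)$.
\end{Lemma}

\begin{proof}
We may assume $j<m$. Fix a site $y$, and let $C(s)$ be the set of sites occupied by its
family at time $s$. Build the model from two independent copies of the arrows and marks.
Use the first copy for events that touch $C(s-)$, and the second copy for all other
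events. The first copy determines $C$ and the event
$G_y = \{y \ne x^*, T_j(y) < \infty\}$.

Condition on the first copy, and run the construction of Lemma \ref{dual} on the sites
outside $C$. The resulting counts are driven by $N - |C(t-s)| \le N$, apart from the
effect of the arrows joining $C$ to its complement. Read backward in time, such an arrow
either adds an empty site to the complement, or removes a site and moves its particle,
if it has one, to another site of the complement. Neither step increases the counts. By
Lemma \ref{compare}, the conditional law of $V^y(t) = \#\{x \ne y: T_j(x) \le t\}$ is
stochastically smaller than the law of $V_j(t)$. The same then holds for $t = \infty$.

On $G_y$, we have $V^y(\infty) = \nu_j$, and $V^y(t) \ge 1$ if $T_j(x^*) \le t$. Since
$\nu_j = \sum_y \one_{G_y}$, this gives the second inequality, as well as
$E[(\nu_j)_k] = \sum_y E[\one_{G_y} (\nu_j - 1)_{k-1}] \le \alpha_j E[(\nu_j)_{k-1}]$.
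\end{proof}

\begin{Lemma}\label{conc}
Let $G_j(t) = N g_j(Nt)$. Then $G_j \le a_j \le G_j + 1$. For each $\eps \in (0,1)$,
there is a constant $c > 0$ such that whenever $\pi_j \ge 1/c$,
\begin{align*}
P(n_j(t) \ge (1 + \eps)\pi_j) &\le e^{-c \pi_j} \quad \mbox{for all } t \ge 0, \\
P(n_j(t) \le (1 - \eps)\pi_j) &\le e^{-c \pi_j} \quad \mbox{for all } t \ge 2/(\eps \pi_j).
\end{align*}
In particular, $E|n_j(t)/\pi_j - 1| \to 0$ if $\pi_j \to \infty$ and
$t \pi_j \to \infty$.
\end{Lemma}

\begin{proof}
The case $j = m$ is trivial. The functions $G_j$ solve (\ref{ode}) with $\theta_j$ in
place of $u_j$. Suppose $a_j \le G_j + 1$. Whenever $a_{j-1} > G_{j-1} + 1$, Jensen's
Inequality gives $b_{j-1} \ge G_{j-1}^2$, so $a_{j-1}' < G_{j-1}'$ by (\ref{mean}).
Thus $a_{j-1} \le G_{j-1} + 1$, and the upper bound follows by induction.

Next, give each individual type $j$ with probability $z$ and type $\partial$ otherwise,
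independently. Lemma \ref{mart} gives
$$E[(1-z)^{n_j(t)}] \le (1 - z g_j(Nt))^N \le e^{-z G_j(t)}, \qquad 0 \le z \le 1.$$
Letting $z \to 0$ shows that $a_j \ge G_j$. Lemma \ref{negdep} and the bound
$\alpha_j \le \pi_j$ give
$$E[(1+z)^{n_j(t)}] \le (1+z) E[(1+z)^{\nu_j}] \le (1+z) e^{z \pi_j}, \qquad z \ge 0.$$
Since $G_j(t) \ge \pi_j - 1/t$, the tail bounds follow from Markov's Inequality. The
last assertion follows from the lower tail bound and $a_j \le \pi_j + 1$.
\end{proof}

Letting $t \to \infty$ in Lemma \ref{conc} proves part 1 of Proposition \ref{lam}.

\begin{proof}[Proof of Proposition \ref{expo}]
In the construction of Lemma \ref{dual}, the set $D_1$ does not depend on the $1$-marks.
Therefore $P(\tau > t) = E[\exp(-\theta_1 \int_0^t n_1(s) \: ds)]$, and so
$$P(\theta_1 \pi_1 \tau > t) = E\bigg[\exp \bigg( - \int_0^t
\frac{n_1(s/(\theta_1 \pi_1))}{\pi_1} \: ds \bigg)\bigg].$$
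By Lemma \ref{conc}, the integrand is bounded in $L^1$ and tends to one in $L^1$ for
each $s > 0$.
\end{proof}

\section{Proof of Theorem \ref{long}}

Write $\|\cdot\|$ for the norm of $L^1[0, \infty)$. Let $F_j = a_j/\lambda_j$, which is
a distribution function by Lemma \ref{dual}. Let
$$\beta_j = b_j(\infty) = E[\nu_j(\nu_j+1)], \qquad \chi_j = E[\nu_j \zeta], \qquad
h_j = \|1 - H_j\|.$$
Letting $t \to \infty$ in (\ref{mean}) gives
\begin{equation}\label{stat}
\beta_{j-1} = \theta_j(\lambda_j - \lambda_{j-1}) = \theta_j(\alpha_j - \alpha_{j-1}).
\end{equation}
Since $\beta_{j-1} \ge 2\alpha_{j-1}$ and $\beta_{j-1} \ge \lambda_{j-1}\alpha_{j-1}$,
it follows that
\begin{equation}\label{two}
2 \alpha_{j-1} \le \theta_j(\alpha_j - \alpha_{j-1}), \qquad
\sum_{j=1}^m \frac{\alpha_{j-1}}{\theta_j \lambda_j}
\le \sum_{j=1}^m \bigg( \frac{1}{\lambda_{j-1}} - \frac{1}{\lambda_j} \bigg) \le 1.
\end{equation}
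We will show that $b_j$ is close to $\beta_j F_j$, which makes (\ref{mean}) nearly
linear.

\begin{Lemma}\label{close}
We have $h_j \le \lambda_j/\alpha_j$ and $\|F_j - H_j\| \le 3$. If $\alpha_j < 1$, then
$\|b_j - \beta_j F_j\| \le 15 \alpha_j + 2 \chi_j$.
\end{Lemma}

\begin{proof}
We may assume $j<m$, and we omit the subscript. Start from a population of type $j$. At
time $\zeta$, reset all types to $j$, and let $\tau'$ be the further time needed to
reach type $m$. Then $\tau'$ has distribution function $H$ and is independent of
$(\nu, \zeta)$. Also $T(x^*) \le \zeta + \tau'$, and every other finite $T(x)$ is at
most $\zeta$. Hence $h \le E[\zeta] + P(\nu = 0) h$, where $h<\infty$ because the state
space is finite. Lemma \ref{negdep} gives $E[\nu^2] \le \alpha \lambda$, so
$$h \le 1/P(\nu \ge 1) \le E[\nu^2]/\alpha^2 \le \lambda/\alpha.$$

On the event $\{\zeta + \tau' \le t\}$, we have $V(t) = 1 + \nu$. Therefore
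$$E[(1+\nu) H(t - \zeta)] \le a(t) \le \alpha + H(t).$$
The upper bound gives $\|(F - H)_+\| \le \alpha h/\lambda \le 1$. Since
$\int_0^\infty (H(t) - H(t - \zeta)) \: dt = \zeta$, the lower bound gives
$\|(H - F)_+\| \le E[(1+\nu)\zeta]/\lambda$. This is at most $2$ by (\ref{zeta}) and
the bound $E[(1+\nu)^2] \le 2\lambda^2$.

Now suppose $\alpha < 1$. We have
$(V(t))_2 \le (\nu)_2 + 2\nu \one_{\{T(x^*) \le t\}}$, so Lemma \ref{negdep} gives
$$E[\nu(\nu+1) H(t - \zeta)] \le b(t) \le E[(\nu)_2] + 2\alpha H(t).$$
Because $\beta = E[(\nu)_2] + 2\alpha$, we obtain
$\|(b - \beta H)_+\| \le \alpha^2 h \le 2\alpha$ and
$\|(\beta H - b)_+\| \le E[(\nu)_2 \zeta] + 2\chi$. The identity
$((\nu)_2)^2 = (\nu)_4 + 4(\nu)_3 + 2(\nu)_2$ gives $E[((\nu)_2)^2] \le 7\alpha^2$, so
$E[(\nu)_2 \zeta] \le 4 \alpha$. Finally, $\beta \|F - H\| \le 9\alpha$.
\end{proof}

Let $K$ be the smallest index with $\alpha_K \ge 1$. It exists because
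$\alpha_m = N - 1$.

\begin{Lemma}\label{chi}
We have $\sum_{j=1}^K \chi_{j-1}/(\theta_j \lambda_j) \le 4$.
\end{Lemma}

\begin{proof}
The Cauchy--Schwarz Inequality gives $\chi_j \le (2 \alpha_j \lambda_j)^{1/2}$. We also
need a recursive bound. Suppose $y \ne x^*$ and $T_{j-1}(y) < \infty$. Then the family
of $y$ meets a $j$-mark at some point $(z,s)$ from which a type $j$ individual would
have a type $m$ descendant. Let $x_s^*$ be the individual at time $s$ whose family takes
over, and let $\zeta_s$ be the further time that this takes. Then
$\zeta \le s + \zeta_s$, and the ancestral lines of $z$ and $x_s^*$ do not meet in
$[0,s]$. For two given distinct sites, the latter event has probability $e^{-2s}$ and is
independent of what happens after time $s$. Different sites $y$ give different marks, so
summing over marks gives
$$\chi_{j-1} \le \theta_j \int_0^\infty e^{-2s}(s \alpha_j + \chi_j) \: ds
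= \theta_j \Big( \frac{\alpha_j}{4} + \frac{\chi_j}{2} \Big)
\le \theta_j (\alpha_j \lambda_j)^{1/2}.$$
Thus the $j$th term of the sum is at most $\min\{1, \sqrt{\alpha_j}\}$.

For $j < K$, we claim that the $j$th term is at most
$3(\sqrt{\alpha_j} - \sqrt{\alpha_{j-1}})$. If $\alpha_{j-1} \le \alpha_j/4$, this
follows from the bound just proved. Otherwise, use
$\chi_{j-1} \le 2\sqrt{\alpha_{j-1}}$ and (\ref{two}) to bound the term by
$(\alpha_j - \alpha_{j-1})/\sqrt{\alpha_{j-1}}
\le 3(\sqrt{\alpha_j} - \sqrt{\alpha_{j-1}})$. The terms with $j<K$ therefore sum to at
most $3$, and the term $j=K$ is at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
By (\ref{stat}), equation (\ref{mean}) can be written as
$$F_{j-1}' = \frac{\theta_j \lambda_j}{\lambda_{j-1}} (F_j + e_j - F_{j-1}), \qquad
e_j = \frac{\beta_{j-1} F_{j-1} - b_{j-1}}{\theta_j \lambda_j}.$$
Thus $F_{j-1}$ is the convolution of $F_j + e_j$ with the density of
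$\lambda_{j-1} Z_j/(\theta_j \lambda_j)$. Let $\Gamma$ be the distribution function of
$\Sigma' = \sum_{j=1}^K \lambda_{j-1} Z_j/(\theta_j \lambda_j)$. Convolution with a
density does not increase the norm, so Lemmas \ref{close} and \ref{chi} and (\ref{two})
give
$$\|H_0 - \Gamma\| \le \|H_0 - F_0\| + \|1 - F_K\| + \sum_{j=1}^K \|e_j\|
\le 3 + (2+3) + (15 + 8) = 31.$$
Here $H_0$ is the distribution function of $\tau$. Since $\alpha_{j-1} \ge 1$ for
$j > K$,
$$E|\Sigma' - \Sigma/N| \le \sum_{j \le K} \frac{\alpha_{j-1}}{\theta_j \lambda_j}
+ \sum_{j > K} \frac{1}{\theta_j \lambda_j} \le 1$$
by (\ref{two}). Returning to the original time scale completes the proof.
\end{proof}

\section{Proof of Theorem \ref{middle} and Proposition \ref{lam}}

Let $\Delta$ be a metric for weak convergence of laws on $[0, \infty]$. We first treat
the case of a jump from bounded to large values of $\pi_j$.

\begin{Lemma}\label{source}
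Suppose $\pi_K$ is bounded and $\pi_{K+1} \to \infty$, where $K<m$ may depend on $N$.
Then $\Delta(\tau, \sigma(\{1/\pi_K, \dots, 1/\pi_0\})) \to 0$.
\end{Lemma}

\begin{proof}
Place each dual particle with label $j \le K$ at $1/\pi_j$. If $a = 1/\pi_j$ and
$b = 1/\pi_{j-1}$, then $1/\theta_j = (b-a)b/a$. These particles therefore move and
merge as in the definition of $\sigma$, but they arrive at rate
$\theta_{K+1}(n_{K+1} - n_K)$ instead of $\pi_K^2$. Since
$\theta_{K+1} = \pi_K^2/(\pi_{K+1} - \pi_K)$, Lemma \ref{conc} gives, for each $t$,
$$\int_0^t E\big|\theta_{K+1}(n_{K+1}(s) - n_K(s)) - \pi_K^2\big| \: ds \to 0.$$
Hence the two systems can be coupled to agree on $[0,t]$ with probability tending to
one.
\end{proof}

\begin{Lemma}\label{cont}
If $A_n \to A$, where all the sets are compact subsets of $(0, \infty)$, then
$\sigma(A_n) \to_d \sigma(A)$.
\end{Lemma}

\begin{proof}
First consider one particle. Each gap of $A$ is the limit of a gap of $A_n$, and we use
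the same exponential variable for both. Let $w_n$ and $w$ be the resulting weight
functions. Gaps shorter than $\eta$ contribute $O(\eta)$ to the variance of an integral
of $w_n$ or $w$ over a bounded interval, and on these gaps the mean weight is
$1 + O(\eta)$. Only finitely many gaps are longer. It follows that
$\int_0^y w_n \to_p \int_0^y w$, and by monotonicity this holds locally uniformly in
$y$.

A particle started at $x$ is at $\max(A \cap [0, Y(s)])$ at time $s$, where
$\int_x^{Y(s)} w = s$. The function $Y$ is continuous and strictly increasing. For
$Y > \min A$, the map $(A, Y) \mapsto \max(A \cap [0,Y])$ is continuous unless $Y$ is
the right end of a gap, which happens for only countably many $s$. Thus, if the starting
points converge, then so do the time needed to reach the maximum and the position at any
independent time that has a density.

The times of arrivals and mergers, and the choice of merging pairs, do not depend on the
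positions. They can be coupled to agree on $[0,t]$ with probability tending to one.
There are finitely many such events in $[0,t]$, and the times between them have
densities. By lack of memory, we may use fresh exponential variables after each event.
The result follows by induction on the number of events.
\end{proof}

The next lemma rests on the lookdown construction of Donnelly and Kurtz \cite{DK}. Fix
$\theta_1, \dots, \theta_K$, and let $\Phi_n(t)$ be the probability that a particle with
label $0$ appears by time $t$ in the $(n; \theta_1, \dots, \theta_K)$-chain started with
no particles.

\begin{Lemma}\label{look}
If $n' \le n$, then $\Phi_{n'}(t) \ge (n'/n) \Phi_n(t)$.
\end{Lemma}

\begin{proof}
By Lemma \ref{dual}, $\Phi_n$ is the distribution function of the time when type $K$
appears in a Moran model of size $n$. Kill the model at this time. Its subprobability
law at time $s$ is exchangeable. Consider the modified model in which arrows $x \to y$
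occur at rate $2$ if $x < y$ and never if $x > y$. An exchangeable measure has the same
image under the arrows $x \to y$ and $y \to x$. Hence the law of the killed Moran model
also solves the forward equation of the killed modified model, and the two laws agree.
In the modified model, the site at which type $K$ first appears is therefore uniform and
independent of the time of appearance. Since the first $n'$ sites form a modified model
of size $n'$, the result follows.
\end{proof}

\begin{Lemma}\label{trunc}
For each $\eps > 0$ there is a constant $b$ with the following property. If two models,
possibly with different $N$ and $m$, have the same $\pi_0, \dots, \pi_K$ for some
$K \ge 1$, and $\pi_K \ge b$, then their rescaled waiting times satisfy
$\Delta(\tau, \tau') \le \eps$.
\end{Lemma}

\begin{proof}
Fix $t$ and a small $\eta > 0$. Let $n^- = \lfloor (1 - \eta)\pi_K \rfloor$ and
$n^+ = \lceil (1 + \eta)\pi_K \rceil$. If $n_K$ exceeds $n^+$ during $[0,t]$, then
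either $n_K(t) > n^+$ or $n_K$ jumps down from $n^+ + 1$ before time $t$. If $n_K$ is
below $n^-$ at some time in $[\eta, t]$, then either $n_K(\eta) < n^-$ or $n_K$ jumps
down from $n^-$ during $[\eta,t]$. Downward jumps from $k$ occur at rate $k(k-1)$. By
Lemma \ref{conc}, the probability of either excursion is at most
$2(1 + t(n^+ + 1)^2)e^{-c\pi_K}$, which is less than $\eta$ when $\pi_K$ is large.

Applying Lemma \ref{compare} with $f = \one_{\{n_0 \ge 1\}}$ and $U = n_K$ now gives
$$\Phi_{n^-}(s - \eta) - \eta \le P(\tau \le s) \le \Phi_{n^+}(s) + \eta,
\qquad 0 \le s \le t.$$
The two models have the same $\theta_1, \dots, \theta_K$, so the same bounds hold for
$\tau'$. By Lemma \ref{look}, $\Phi_{n^+} \le \Phi_{n^-} + 3\eta$ when $\pi_K$ is large.
It remains to take $t$ large and $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{middle}]
If $0$ is isolated in $A$, let $K$ be the largest index such that
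$1/\pi_K \ge \frac12 \min(A \setminus \{0\})$, and apply Lemmas \ref{source} and
\ref{cont}.

Otherwise, fix $\eps$, take $b$ from Lemma \ref{trunc}, and choose $\delta \in A$ with
$0 < \delta < \min\{1/b, \max A\}$. Choose $K = K(N)$ so that $1/\pi_K \to \delta$. Then
$A_N' = \{1/\pi_K, \dots, 1/\pi_0\}$ converges to $A \cap [\delta, \infty)$. For a fixed
large $N$, compare our model with the model of size $N'$ that has $K+1$ stages and the
same $\pi_0, \dots, \pi_K$. Letting $N' \to \infty$ and using Lemmas \ref{source} and
\ref{trunc}, we get $\Delta(\tau, \sigma(A_N')) \le \eps$. Therefore, by Lemma
\ref{cont},
$$\limsup_{N \to \infty} \Delta\big(\tau, \sigma(A \cap [\delta, \infty))\big) \le \eps$$
for all small $\delta \in A \setminus \{0\}$. It follows that $\tau$, as $N \to \infty$,
and $\sigma(A \cap [\delta, \infty))$, as $\delta \downarrow 0$, converge to a common
limit. In both cases, (\ref{tight}) shows that the limit is positive and finite.
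\end{proof}

\begin{proof}[Proof of part 2 of Proposition \ref{lam}]
The number $\lambda_j$ does not depend on $u_1, \dots, u_j$. We may therefore assume
that $j = 1$ and $\pi_0 = 1/x$, where $x > a = \max A$. Then
$\theta_1 \to \vartheta_x = a/(x(x-a))$. By (\ref{tight}) and Theorem \ref{long},
applied to a population of type $1$, we have $\sum_{i \ge 2} 1/(\theta_i \lambda_i) \le C$,
where $C$ does not depend on $N$ or $x$. A second application of Theorem \ref{long}
bounds the Wasserstein distance between $\theta_1 \tau$ and $Z_1/\lambda_1$ by
$(C+32)\theta_1$.

Let $\lambda$ be a subsequential limit of the bounded sequence $\lambda_1$. By Theorem
\ref{middle} and Fatou's Lemma, the distance between
$\vartheta_x \sigma(A \cup \{x\})$ and $Z_1/\lambda$ is at most $(C+32)\vartheta_x$.
Letting $x \to \infty$ shows that $\lambda$ is the number described in the statement. In
particular, it does not depend on the subsequence.

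If $A = \{0, 1/y\}$, then
$P(\sigma(A \cup \{x\}) > t) = E[\exp(-\vartheta_x \int_0^t n(s) \: ds)]$, where $n$
increases by one at rate $y^2$ and decreases by one at rate $n(n-1)$. The stationary law
of this chain is proportional to $y^{2k}/(k!(k-1)!)$ for $k \ge 1$, and has mean
$\Lambda(y)$. The ergodic theorem gives $\lambda(A) = \Lambda(y)$.
\end{proof}

\section{Proof of Theorem \ref{equal}}

In this section, time is measured in units of $1/\mu$, except that $\tau_m$ and $T$ keep
their original meanings. Let $v_k(t) = \mu^{-1} g_{m-k}(t/\mu)$. These functions do not
depend on $m$, so they are defined for all $k \ge 0$. They satisfy
\begin{equation}\label{vode}
v_0 \equiv 1/\mu, \qquad v_k' = v_{k-1} - v_k - v_k^2, \qquad v_k(0) = 0 \quad (k \ge 1).
\end{equation}
The right-hand side increases with $v_{k-1}$, so subsolutions and supersolutions can be
compared by induction on $k$. Let $\bar v_k = v_k(\infty)$, so that
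$\pi_j = \theta \bar v_{m-j}$ and $v_k(t) \ge \bar v_k - 1/t$. From
$\bar v_{k-1} = \bar v_k + \bar v_k^2$, we get
\begin{equation}\label{vrec}
\mu^{-2^{-k}} - 1 \le \bar v_k \le \mu^{-2^{-k}} \le \exp(2^{\ell - k}), \qquad
1/\bar v_k \le 1/\bar v_{k-1} + 1.
\end{equation}
Here $\mu^{-2^{-k}} = \exp(2^{\ell-k})$ if $\mu \le 1/e$. Let $L = \lceil \ell \rceil$.
If $L \ge 1$, then $\bar v_L \ge e^{1/2} - 1$, and if $L=0$, then $v_L \equiv 1/\mu$.
In either case,
\begin{equation}\label{vL}
\bar v_L \le e, \qquad v_L(2) \ge 1/(10 + \mu).
\end{equation}

\subsection{Parts 1, 2, and 3}

\begin{proof}[Proof of part 1]
We have $x_j - \theta \le \pi_j \le x_j$ and $x_{j+1} = x_j^2/\theta$. For $j>k$, it
follows that $x_j \ge \theta^{-1/3}$ and that $x_j$ grows at least geometrically, so
$\sum_{j > k} 1/\lambda_j \to 0$. By (\ref{two}),
\begin{equation}\label{geom}
\alpha_{j-1} \le \alpha_j \theta/(\theta + 2).
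\end{equation}
If $k \ge 2$, then $\alpha_{k-1} \le x_{k-1} < \theta^{1/3}$, so
$\sum_{1 \le j < k} (1 - 1/\lambda_j) \to 0$. Proposition \ref{lam}, applied along
subsequences on which $x_k$ converges in $[0,\infty]$, gives
$1/\lambda_k - 1/\Lambda(x_k) \to 0$. Theorem \ref{long} gives a coupling with
$E|\mu \tau_m - \sum_j Z_j/\lambda_j| \le 32\theta$, which proves the first assertion.
The second is Proposition \ref{expo}.
\end{proof}

\begin{proof}[Proof of part 2]
For fixed $j$, (\ref{vrec}) gives $p_j \sim \mu^{1 - 2^{j-m}}$, and therefore
$p_j/\mu \to \infty$ and $p_{j+1}/p_j \to \infty$. Also $\pi_0 \to \infty$. We apply
Corollary \ref{odecor}. In both cases, all the $\omega_j$ vanish, and
$c(T) = N p_k (\mu T)^k$ for large $N$.

In the first case, take $T = 1/p_k$ and $K = k+1$. Then $c(T) \sim z_k$,
$\kappa_{k+1} = 1$, and $\kappa_j = 0$ for $j \le k$. Thus $y_k = \tanh$, and $y_0$ is
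its $k$-fold integral. In the second case, take $T = (N \mu^{k+1-2^{k-m}})^{-1/k}$ and
$K = k$. Then $(Tp_k)^k \sim 1/z_k \to \infty$, $(Tp_{k-1})^k \sim 1/z_{k-1} \to 0$, and
$c(T) \to 1$. Thus $y_0(t) = t^k/k!$.
\end{proof}

\begin{proof}[Proof of part 3]
By (\ref{vrec}), every subsequential limit of $(\bar v_{m-j})_{j \ge 0}$ has the
properties required of $(w_j)$. Two different positive solutions of the recursion
satisfy $w_{j+1}' - w_{j+1} = (w_j' - w_j)(1 + w_j + w_j')$, so their difference is
unbounded. This proves uniqueness, and hence $\pi_j \to \vartheta w_j$ for each $j$.
Since $w_j \to \infty$, the sets $A_N$ converge to the stated set, and Theorem
\ref{middle} applies.
\end{proof}

\subsection{Bounds on $v_k$}

Let $\Pi$ be a Poisson process of rate one.

\begin{Lemma}\label{vlow}
If $v_k(s) \ge 1/a$, then $v_{k+i}(s+r) \ge P(\Pi(r) \ge i)/(a + r)$ for all $r \ge 0$
and $i \ge -k$.
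\end{Lemma}

\begin{proof}
For $i \le 0$, this follows from monotonicity. For $i \ge 1$, the right-hand side is a
subsolution of (\ref{vode}) that vanishes at $r = 0$.
\end{proof}

\begin{Lemma}\label{vup}
Suppose $0 < \gamma \le 1$, $k \ge t$, and
$Q = \exp((\gamma^2 t - \gamma(k-t))/2) \le 1/2$. Then
$v_{L+k}(t) \le Q \min\{192 \gamma^2, 1/\mu\}$.
\end{Lemma}

\begin{proof}
Let $z = z_k(t) = (1+\gamma)^{-k} e^{\gamma t}$, which solves $z_k' = z_{k-1} - z_k$.
Under the hypotheses, $z \le Q$. The function $z/\mu$ is a supersolution, which gives
the second bound.

Let $\phi(z) = 48 \gamma^2 z/(1-z)^2$ and $z^* = 1/(1+2\gamma)$. We claim that
$v_{L+k}(t) \le \phi(z \wedge z^*)$ for all $k \ge 0$ and $t \ge 0$. Since
$\phi(z^*) > 12$, the claim holds by (\ref{vL}) wherever $z \ge z^*$, and in particular
for $k=0$. Where $z < z^*$, we have $1 - (1+\gamma)z \ge (1-z)/2$. Because
$\phi''(y) \le 288\gamma^2/(1-y)^4$ on $[0,1)$, Taylor's formula gives
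$$\phi((1+\gamma)z) - \phi(z) - \gamma z \phi'(z)
\le \frac{48^2 \gamma^4 z^2}{(1-z)^4} = \phi(z)^2.$$
Thus $\phi(z)$ is a supersolution in this region, and the claim follows. Finally,
$\phi(z) \le 192\gamma^2 z$ for $z \le 1/2$.
\end{proof}

\begin{Lemma}\label{logconc}
For each $k \ge 1$, the function $\log v_k$ is concave on $(0, \infty)$.
\end{Lemma}

\begin{proof}
Let $R_k = v_{k-1}/v_k$, $\xi_k = v_k'/v_k \ge 0$, and $d_k = \xi_k - \xi_{k-1}$. Since
$\xi_k = R_k - 1 - v_k$ for $k \ge 1$, we have $\xi_k' = -R_k d_k - v_k \xi_k$. It
suffices to show that $d_k \ge 0$. We have $d_1 = \xi_1 \ge 0$, and for $k \ge 2$,
$$d_k' = -(R_k + v_k) d_k + R_{k-1} d_{k-1} + (v_{k-1} - v_k)\xi_{k-1}.$$
The function $v_k$ is analytic with a zero of order $k$ at the origin, so
$d_k(t) \sim 1/t$ as $t \downarrow 0$. The result follows by induction.
\end{proof}

\subsection{The Gumbel limit}

Assume the hypotheses of part 4. By (\ref{vrec}) and (\ref{vL}),
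$1/\bar v_m \le 10 + \mu + (m-L)_+ = o(\theta)$, so $\pi_0 \to \infty$. Let
$t_* = \mu T$, so that $v_m(t_*) = 1/\theta$. Because
$v_m(2/\bar v_m) \ge \bar v_m/2 > 1/\theta$, we have $t_* = o(\theta)$. Let
$\xi = v_m'(t_*)/v_m(t_*) = N g_0'(T)/\mu$.

\begin{Lemma}\label{steep}
We have $\xi \min\{t_*, \sqrt{t_*}\} \to \infty$.
\end{Lemma}

\begin{proof}
By passing to subsequences, we may assume that $t_*$ is bounded or tends to infinity.

Suppose $t_*$ is bounded, and fix $K$. We claim that $t_* \bar v_{m-K} \le 4$ for large
$N$. If not, then along a subsequence $s = 2/\bar v_{m-K} \le t_*/2$. Since
$v_{m-K}(s) \ge 1/s$, Lemma \ref{vlow} gives
$1/\theta \ge v_m(2s) \ge e^{-s} s^{K-1}/(2 \, K!)$. By (\ref{vrec}), this implies
$\log \theta \le C_K + (K-1)2^{K-D}$, which contradicts the hypotheses. This proves the
claim.

Let $I^K$ denote $K$-fold integration from zero. For $t \le 2t_*$, the claim and
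(\ref{vode}) give
$$e^{-2t_* - 8} I^K v_{m-K}(t) \le v_m(t) \le I^K v_{m-K}(t).$$
As $v_{m-K}$ is increasing, $I^K v_{m-K}(2t_*) \ge 2^K I^K v_{m-K}(t_*)$. Lemma
\ref{logconc} now gives
$\xi t_* \ge \log (v_m(2t_*)/v_m(t_*)) \ge K \log 2 - 2t_* - 8$, and $K$ is arbitrary.

Suppose instead that $t_* \to \infty$. Let $k = m - L$ and $y = (k - t_*)/\sqrt{t_*}$.
By Lemma \ref{vlow} and (\ref{vL}),
$P(\Pi(t_* - 2) \ge k) \le (8 + \mu + t_*)/\theta \to 0$, so $y \to \infty$. The same
lemma gives a constant $c>0$ such that
$$v_m(k) \ge \frac{c}{\mu + k} \ge \frac{c}{(\mu + t_*)(1+y)}.$$
For fixed $a>0$, Lemma \ref{vup} with $\gamma = a/\sqrt{t_*}$ gives
$v_m(t_*) \le C_a e^{-ay/2}/(\mu + t_*)$. By Lemma \ref{logconc},
$$\xi y \sqrt{t_*} \ge \log (v_m(k)/v_m(t_*)) \ge ay/2 - \log(1+y) - \log(C_a/c).$$
Thus $\liminf \xi \sqrt{t_*} \ge a/2$, and $a$ is arbitrary.
\end{proof}

\begin{proof}[Proof of part 4]
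Define $b>0$ by $v_m(t_* - b) = v_m(t_*)/e$, and let
$\Psi_N(x) = v_m(t_* + bx)/v_m(t_*)$. This function is increasing and log-concave, with
$\Psi_N(0) = 1$ and $\Psi_N(-1) = 1/e$. In particular, $\Psi_N(x) \le \max\{1, e^x\}$ and
$b \le 1/\xi$. By Lemma \ref{steep}, we can choose $\eps \to 0$ so slowly that
$b + b^2 = o(\eps t_*)$. We will show that $\Psi_N$ is also nearly log-convex.

Let $s_0 = t_*/2$. For $t \ge s_0$, let $\tilde v_k(t) = 1/(\mu + t - s_0)$ when
$k \le 0$. When $k \ge 1$, let $\tilde v_k$ solve the differential equation in
(\ref{vode}) with $\tilde v_k(s_0) = v_k(s_0)$. That equation then holds for all
$k \in \mathbb{Z}$. By comparison,
$$\tilde v_k(t) \le \frac{1}{t - s_0}, \qquad
\tilde v_m(t) \le v_m(t) \le \tilde v_m(t) + v_m(t - s_0),$$
where the last inequality holds because a sum of nonnegative solutions is a
supersolution. For $t = t_* + O(b)$, we have
$v_m(t - s_0) \le v_m(3t_*/4) \le e^{-\xi t_*/4} v_m(t_*) = o(v_m(t_*))$.

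Let $s_1 = (1 - \eps)t_*$. On the interval $[s_1, (1+\eps)t_*]$, we have
$\tilde v_k \le 3/t_*$ for all $k$. Dropping the quadratic term from the equation on
this interval therefore changes the solution by a factor of at most $e^{6\eps}$.
Consequently, locally uniformly in $x$,
$$\Psi_N(x) = G(\eps t_* + bx) + o(1), \qquad
G(r) = e^{-r} \sum_{i \ge 0} \frac{r^i}{i!} \frac{\tilde v_{m-i}(s_1)}{v_m(t_*)}.$$
The Cauchy--Schwarz Inequality gives
$G(\sqrt{rr'})^2 \le \exp((\sqrt r - \sqrt{r'})^2) G(r) G(r')$. Take
$r = \eps t_* + bx$ and $r' = \eps t_* + bx'$. Then $(\sqrt r - \sqrt{r'})^2 \to 0$ and
$\sqrt{rr'} = (r + r')/2 - o(b)$. Hence every pointwise subsequential limit $\Psi$ of
$\Psi_N$ satisfies
$$\Psi((x + x')/2 - \eta)^2 \le \Psi(x) \Psi(x') \qquad \mbox{for all } \eta > 0.$$
Taking $x' = 2\eta - x$ shows that $\Psi$ is positive. Being log-concave, it is then
continuous, and letting $\eta \to 0$ shows that it is also log-convex. Thus
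$\Psi(x) = e^x$.

Because the functions $\log \Psi_N$ are concave, their derivatives at zero also
converge, which means that $b\xi \to 1$. Therefore $\theta v_m(t_* + x/\xi) \to e^x$,
and the result follows from the second assertion of Theorem \ref{short}.
\end{proof}

\subsection{The Fleming--Viot and normal limits}

With equal rates, we may use a single kind of mark, occurring at rate one at each site
and adding one mutation. Let $M(t)$ be the largest number of mutations carried by any
individual up to time $t$, so that $P(\mu \tau_m \le t) = P(M(t) \ge m)$. Reverse time
on $[0,t]$, and start an ancestral line from every site at every backward time. Each
pair of lines merges at rate $2/\theta$, and $M(t)$ is the largest number of marks that
a line collects by backward time $t$. In the rest of the paper, times refer to this
reversed picture.

We use two estimates when $\theta \to \infty$. First, Theorem \ref{short} and Lemma
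\ref{vup}, with $\gamma = a/\sqrt{\theta}$, give for $1 \le a \le \sqrt{\theta}$ and
$y \ge 0$,
\begin{equation}\label{Mup}
P\big(M(s\theta) \ge L + s\theta + y \sqrt{\theta}\big)
\le 192 a^2 \exp\big(s + (a^2 s - ay)/2\big).
\end{equation}
(If $Q>1/2$ in Lemma \ref{vup}, then the bound exceeds one.) Second, let $J$ be the
number of sites occupied at time $2$ by lines that have collected at least $L$ marks.
If $L=0$, then $J=N$. Otherwise, $J$ is distributed as $n_0$ at the corresponding time
in the model with $L$ stages. Since $\theta v_L(2) \ge \theta/(10 + \mu) \to \infty$,
the bound on $E[(1-z)^{n_0}]$ in the proof of Lemma \ref{conc} shows that
\begin{equation}\label{J}
J \to_p \infty.
\end{equation}

\begin{proof}[Proof of part 5]
Taking $t = D + x\sqrt{\theta}$ and noting that $m - L = D + O(1)$, we see that it
suffices to prove that $Y = (M(t) - L - t)/\sqrt{\theta} \to_d W_c$ whenever
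$t/\theta \to c$.

For the lower bound, use (\ref{J}) to choose $n$ distinct lines that have at least $L$
marks at time $2$. Their later genealogy, in time units of $\theta$, is Kingman's
coalescent. Given the genealogy, the numbers of marks on its branches are independent
Poisson variables. Applying the central limit theorem and then letting $n \to \infty$
gives $\liminf P(Y > x) \ge P(W_c > x)$. With (\ref{Mup}), this also shows that $W_c$ is
finite.

For the upper bound, fix a small $\delta > 0$. The lines started after time
$\delta \theta$ collect at most a copy of $M(t - \delta\theta)$ marks. By (\ref{Mup})
with $a=1$, this is less than $L + t - \delta\theta/2$ with probability tending to one,
so these lines can be ignored. By time $2\delta\theta$, the remaining lines have
collected at most a copy of $M(2\delta\theta)$ marks. By (\ref{Mup}) with
$a = \delta^{-1/2}$, this exceeds $L + 2\delta\theta + \eps\sqrt{\theta}$ with
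probability at most
$$192\, \delta^{-1} \exp\big(2\delta + 1 - \eps/(2\sqrt{\delta})\big),$$
which tends to zero as $\delta \to 0$.

After time $2\delta\theta$, these lines follow the coalescent started from all sites at
time $\delta\theta$, between the rescaled ages $\delta$ and $t/\theta - \delta$. Embed
it in the coalescent with infinitely many leaves, which has only finitely many lines
from age $\delta$ on. By the central limit theorem, the number of further marks is at
most $t - 2\delta\theta + \sqrt{\theta}\, W'$, where $W'$ converges in distribution to
the largest weight $W^\delta$ that a line gains between the ages $\delta$ and
$c - \delta$. By extending a line that attains this maximum, we see that $W_c$
stochastically dominates $W^\delta$ plus a centered normal variable of variance
$2\delta$. Letting $N \to \infty$, then $\delta \to 0$, and then $\eps \to 0$, we obtain
$\limsup P(Y > x) \le P(W_c \ge x)$.
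\end{proof}

\begin{proof}[Proof of part 6]
We may assume that $\theta$ is bounded or tends to infinity. If $\theta$ is bounded, let
$k = m - L$. Then $\alpha_k \le \theta \bar v_L \le e\theta$, so
$\sum_{j \le k} (1 - 1/\lambda_j) = O(1)$ by (\ref{geom}). Also
$\sum_{j > k} 1/\lambda_j \le \sum_{i < L} 1/(\theta \bar v_i) = O(1)$ by (\ref{vrec}).
Theorem \ref{long} gives a coupling with $E|\mu\tau_m - S_k| = O(1)$, and the result
follows.

Now suppose $\theta \to \infty$. It suffices to show that $(M(t) - L - t)/\sqrt{t}$ is
asymptotically standard normal when $t/\theta \to \infty$. By (\ref{J}), with
probability tending to one, $M(t)$ is at least $L$ plus a Poisson variable with mean
$t - 2$. This gives the lower bound.

For the upper bound, fix a reference line started at time $0$, and let $\Pi(s)$ be the
number of its marks by time $s$. Fix $a \ge 1$. For integers $0 \le i < t/\theta$, let
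$h_i = i + a + 1$ and $s_i = \min\{t, (i + h_i)\theta\}$. Consider the following three
events.
\begin{itemize}
\item Either $s_i = t$, or all lines started in $[i\theta, (i+1)\theta]$ have merged
with the reference line by time $s_i$. By (\ref{zeta}), this fails with probability at
most $2/(i+a)^2$.
\item By time $s_i$, each of these lines has collected at most
$L + s_i - i\theta + 5h_i\sqrt{\theta}$ marks. By (\ref{Mup}), this fails with
probability at most $192 e^{-h_i}$.
\item We have $\Pi(s_i) \ge s_i - 2h_i\sqrt{\theta}$. Since $s_i \le 2h_i\theta$, the
Chernoff bound shows that this fails with probability at most $e^{-h_i}$.
\end{itemize}
With probability $1 - O(1/a)$, all three events occur for every $i$. In that case, for
$\theta \ge 49$,
$$M(t) \le L + \Pi(t) + \max_{i \ge 0} \big(7h_i\sqrt{\theta} - i\theta\big)
= L + \Pi(t) + 7(a+1)\sqrt{\theta}.$$
Since $\theta = o(t)$ and $a$ is arbitrary, the central limit theorem for $\Pi(t)$
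completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} P. Armitage and R. Doll (1954). The age distribution of cancer and a
multi-stage theory of carcinogenesis. {\it Brit. J. Cancer} {\bf 8}, 1--12.

\bibitem{DH} D. A. Dawson and K. J. Hochberg (1982). Wandering random measures in the
Fleming--Viot model. {\it Ann. Probab.} {\bf 10}, 554--580.

\bibitem{DK} P. Donnelly and T. G. Kurtz (1996). A countable representation of the
Fleming--Viot measure-valued diffusion. {\it Ann. Probab.} {\bf 24}, 698--742.

\bibitem{DMay} R. Durrett and J. Mayberry (2011). Traveling waves of selective sweeps.
{\it Ann. Appl. Probab.} {\bf 21}, 699--744.

\bibitem{DM} R. Durrett and S. Moseley (2015). Spatial Moran models I. Stochastic
tunneling in the neutral case. {\it Ann. Appl. Probab.} {\bf 25}, 104--115.

\bibitem{DSS} R. Durrett, D. Schmidt, and J. Schweinsberg (2009). A waiting time problem
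arising from the study of multi-stage carcinogenesis. {\it Ann. Appl. Probab.} {\bf 19},
676--718.

\bibitem{FLS} J. Foo, K. Leder, and J. Schweinsberg (2020). Mutation timing in a spatial
model of evolution. arXiv:2001.01175.

\bibitem{FLSc} F. Foutel-Rodier, A. Lambert, and E. Schertzer (2019). Kingman's
coalescent with erosion. arXiv:1907.05845.

\bibitem{GSW} A. Gonz\'alez Casanova, C. Smadi, and A. Wakolbinger (2022).
Quasi-equilibria and click times for a variant of Muller's ratchet. arXiv:2211.13109.

\bibitem{IMN} Y. Iwasa, F. Michor, and M. A. Nowak (2004). Stochastic tunnels in
evolutionary dynamics. {\it Genetics} {\bf 166}, 1571--1579.

\bibitem{K} J. F. C. Kingman (1982). The coalescent. {\it Stochastic Process. Appl.}
{\bf 13}, 235--248.

\bibitem{KSN} N. L. Komarova, A. Sengupta, and M. A. Nowak (2003). Mutation-selection
networks of cancer initiation: tumor suppressor genes and chromosomal instability.
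{\it J. Theor. Biol.} {\bf 223}, 433--450.

\bibitem{McK} H. P. McKean (1975). Application of Brownian motion to the equation of
Kolmogorov--Petrovskii--Piskunov. {\it Comm. Pure Appl. Math.} {\bf 28}, 323--331.

\bibitem{S} J. Schweinsberg (2008). The waiting time for $m$ mutations. {\it Electron.
J. Probab.} {\bf 13}, 1442--1478.

\bibitem{WDFF} D. B. Weissman, M. M. Desai, D. S. Fisher, and M. W. Feldman (2009). The
rate at which asexual populations cross fitness valleys. {\it Theor. Popul. Biol.}
{\bf 75}, 286--300.
\end{thebibliography}
\end{document}
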